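\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{df}{Definition}
\newenvironment{pf}{\begin{IEEEproof}}{\end{IEEEproof}}
\newcommand{\F}{\mathrm{GF}(2)}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\wt}{\mathrm{wt}}

\begin{document}

\title{Sharp Bounds for the Generalised Bent Criteria\\ of Boolean Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The number of flat spectra of a boolean function of $n$ variables is bounded sharply, with no restriction on the degree. With respect to $\{H,N\}^n$ the maximum is $(2^{n+1}+(-1)^n)/3$ and only the line functions attain it, which proves a conjecture of Riera, Petrides and Parker. With respect to $\{I,H,N\}^n$ only quadratic functions attain the maximum, and it equals $(\kappa+O(n^{-1/2}))3^n$, where $\kappa=\prod_{j\ge1}(1+2^{-j})^{-1}=0.4194\ldots$. The same formula gives the size of the largest orbit of an $n$-vertex graph under Local Complementation. The spectral bounds remain true for functions with arbitrary complex phases.
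\end{abstract}

\section{Introduction}

A boolean function $p:\F^n\rightarrow\F$ best resists linear approximation when it is \emph{bent}, that is, when its Walsh-Hadamard spectrum is flat. Here a vector is \emph{flat} if all its entries have the same magnitude. Riera and Parker \cite{RP} proposed to test the vector $s=(-1)^p$ for flatness with respect to (w.r.t.) each of the $3^n$ tensor products $U=U_0\otimes\cdots\otimes U_{n-1}$ of the matrices
$$I=\begin{pmatrix}1&0\\0&1\end{pmatrix},\qquad
H=\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix},\qquad
N=\frac1{\sqrt2}\begin{pmatrix}1&i\\1&-i\end{pmatrix}.$$
These products form the transform set $\{I,H,N\}^n$. For any non-zero $s\in\mathbb{C}^{2^n}$, let $K(s)$ be the number of $U\in\{I,H,N\}^n$ such that $Us$ is flat. Let $K_{HN}(s)$ and $K_{IH}(s)$ be the corresponding numbers for the subsets $\{H,N\}^n$ and $\{I,H\}^n$.

It is shown in \cite[Theorems 6, 8 and 10]{RP} that no boolean function is flat w.r.t. every member of any one of these three sets. In the terminology of that paper, no function is $\Z_4$-bent, Completely I-bent or Completely I-bent$_4$. We determine how many flat spectra are actually possible. For the full transform set the answer involves the constant
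\begin{equation}\label{kappa}
\kappa=\prod_{j\ge1}(1+2^{-j})^{-1}=\prod_{j\ge1}(1-2^{1-2j})
=\Big(\sum_{k\ge0}\ \prod_{j=1}^k\frac1{2^j-1}\Big)^{-1}=0.4194\ldots,
\end{equation}
where the equalities are classical identities of Euler.

\subsection{The Quantum Context}
The vector $s$ describes a pure state of $n$ qubits, and $U$ selects one of the three Pauli measurements for each qubit. The spectrum $Us$ is flat precisely when all $2^n$ outcomes are equally likely. Quadratic functions give \emph{graph states}, and these represent all \emph{stabilizer states} up to local Clifford transforms \cite{VDD}. We show that, among all pure states, only stabilizer states can maximise the number of completely random Pauli measurements.

\subsection{The Graphical Context}
\emph{Local Complementation} (LC) at a vertex $j$ of a graph $G$ complements the subgraph induced on the neighbours of $j$, giving a graph $G*j$. The \emph{LC-orbit} of $G$ is the set of labelled graphs obtainable by repeating this operation. The flat spectra of the quadratic function of $G$ correspond to Bouchet's Eulerian vectors of an isotropic system \cite{Bou88,Bou93}, and their number is the value $Q(G,2)$ of the interlace polynomial of Aigner and van der Holst \cite{AH,RPP}.

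By \cite[Theorems 1 and 3]{RP}, an LC-orbit occurs among the $\{I,H,N\}^n$ spectra, and so has at most $3^n$ members. This bound also appears in the work of Bahramgiri and Beigi \cite{BB}, and in the recent account of Goodenough \cite{Good}, who observes that for random graphs a constant fraction of the $3^n$ measurements are completely random. Some constant factor is easily saved (Lemma \ref{line} below, which is known, saves $2/3$). We are not aware of an earlier determination of the best factor. We show that it is asymptotically $\kappa$, so that no family of graphs does asymptotically better than the random graph.

\subsection{The Boolean Context}
The problem, posed in \cite{RP}, of the largest degree of a function with at least one flat $\{H,N\}^n$ spectrum was solved by Gangopadhyay, Pasalic and St\u{a}nic\u{a} \cite{GPS}. Functions of high degree with many flat spectra were constructed in \cite{RDP}. The work closest to ours is that of Riera, Petrides and Parker \cite{RPP}. They computed that a \emph{line function}, meaning $\sum_{j=0}^{n-2}x_jx_{j+1}$ up to a permutation of the variables and an affine offset, has
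$$J_n=\frac{2^{n+1}+(-1)^n}{3}$$
flat spectra w.r.t. $\{H,N\}^n$. After checking all functions with $n\le5$ and all quadratics with $n\le8$, they conjectured that no boolean function has more \cite[Conjecture 1]{RPP}. They also raised the problem of maximising the number of flat spectra w.r.t. $\{I,H,N\}^n$. Our results are as follows.
\begin{center}
Every boolean function has $K_{HN}\le J_n$, with equality only for line functions (Theorem \ref{HN}).\\
For every $n$, only quadratic boolean functions maximise $K$ (Theorem \ref{IHN}).\\
The maximum of $K$ is $(\kappa+O(n^{-1/2}))3^n$ (Theorem \ref{IHN}).\\
The largest LC-orbit on $n$ vertices has $(\kappa+O(n^{-1/2}))3^n$ members (Theorem \ref{orbit}).
\end{center}
Throughout, `quadratic' means of degree at most two, and implied constants are absolute.

\subsection{Paper Overview}
Section \ref{prelim} collects known facts. In Section \ref{nonstab} we show that a vector which is not a stabilizer state has few flat spectra. The method is to remove one variable at a time, and to classify the vectors at which this induction stops. Section \ref{extremal} treats the quadratic case and deduces the extremal results. For $\{I,H,N\}^n$ the main step is to show that the kernel of a modified adjacency matrix rarely yields a codeword of weight much above $n/2$. Section \ref{LC} deals with LC-orbits, using a property of random graphs proved in the Appendix.

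\section{Stabilizer Vectors and Modified Adjacency Matrices}\label{prelim}

A \emph{vector in $n$ variables} is a non-zero function $s:\F^n\rightarrow\mathbb{C}$. We write $\delta_{\mathbf a}$ for the indicator of the point $\mathbf a$, and $\mathbf 0$, $\mathbf 1$ for the all-zero and all-one points.

\begin{df}
Let $S\subseteq\F^n$ be an affine subspace with affine coordinates $y_1,\ldots,y_d$, whose values are read as the integers $0$ and $1$. A function $q:S\rightarrow\Z_4$ is \emph{$\Z_4$-quadratic} if
\begin{equation}\label{q}
q=c+\sum_ja_jy_j+2\sum_{j<l}b_{jl}y_jy_l\pmod 4.
\end{equation}
A \emph{stabilizer vector} is a non-zero multiple of a vector equal to $i^q$ on some such $S$, and to zero elsewhere.
\end{df}

Since $y\oplus y'=y+y'-2yy'$, every $\{0,1\}$-valued affine function is $\Z_4$-quadratic, and the definition does not depend on the coordinates. Every function $S\rightarrow\Z_4$ is a multilinear polynomial in the $y_j$ in a unique way. For boolean $p$, the vector $(-1)^p$ is a stabilizer vector iff $p$ is quadratic.

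A \emph{local Clifford transform} is a tensor product of matrices from the group generated by $H$ and $N$. This group contains $\diag(1,i)$ and the bit-flip $\sigma_x$. Two vectors are \emph{equivalent} if one is a scalar multiple of a local Clifford transform of the other. Stabilizer vectors are exactly the stabilizer states of quantum coding \cite{DD}, so equivalence preserves this class. The rows of $I$, $H$ and $N$ are the three Pauli eigenbases, which the group permutes. Thus for each $C$ in the group there is a permutation $U\mapsto U'$ of $\{I,H,N\}$ such that $UC=DU'$, with $D$ a diagonal or anti-diagonal unitary matrix. In particular, equivalent vectors have the same value of $K$.

Let $p$ be quadratic, and let $\Gamma$ be the adjacency matrix of its graph, which has an edge $jl$ for each monomial $x_jx_l$. Form $\Gamma_U$ from $\Gamma$ by putting $1$ in each diagonal position $j$ with $U_j=N$, and deleting each row and column $j$ with $U_j=I$.

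\begin{lem}[\cite{RP,RPP}]\label{rank}
$U(-1)^p$ is flat iff $\Gamma_U$ is non-singular over $\F$. (The empty matrix is non-singular.)
\end{lem}

Multiplying a vector by $i^{x_j}$ interchanges the roles of $H$ and $N$ at position $j$. Hence, for $q$ as in (\ref{q}), the Walsh-Hadamard spectrum of $i^q$ in the variables $y_j$ is flat iff the symmetric matrix with diagonal entries $a_j$ and off-diagonal entries $b_{jl}$ is non-singular mod 2.

The next lemma is essentially the argument of \cite[Theorem 6]{RP}.

\begin{lem}\label{mono}
A vector that is flat w.r.t. all of $\{H,N\}^n$ has only one non-zero entry.
\end{lem}
\begin{pf}
Put $f(\mathbf z)=\sum_{\mathbf x}s(\mathbf x)\prod_jz_j^{x_j}$. By Parseval's Theorem, the hypothesis says that $|f|^2=\|s\|^2$ on $\{\pm1,\pm i\}^n$. The Laurent polynomial $f(\mathbf z)\bar f(\mathbf z^{-1})$ has all its exponents in $\{-1,0,1\}$, so it is determined by these values and is a non-zero constant. Thus $f$ is a unit among Laurent polynomials, and so is a monomial.
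\end{pf}

In particular, a vector in one variable has at most two flat spectra.

\section{Flat Spectra of Non-Stabilizer Vectors}\label{nonstab}

\subsection{Critical Vectors}
Fix a position $j$ and a kernel $X\in\{I,H,N\}$. Apply $X$ to $s$ at position $j$, and restrict the result to $x_j=0$ and to $x_j=1$. We call these restrictions the \emph{$(j,X)$-halves} of $s$. The transforms with $U_j=X$ form the \emph{$(j,X)$-slice}. If a transform in the slice makes $s$ flat, then the halves have equal norm, and the other $n-1$ factors of the transform make both halves flat.

\begin{df}
The pair $(j,X)$ is \emph{tame} if the two halves are stabilizer vectors of equal norm. (A non-zero scalar is a stabilizer vector in no variables.) A non-stabilizer vector is \emph{critical} if every position belongs to a tame pair.
\end{df}

The following observation drives our inductions.
\begin{quote}
$(*)$ If $(j,X)$ is not tame and its slice contains a flat spectrum, then one of the halves is a non-stabilizer vector, and every flat spectrum in the slice gives a flat spectrum of that half.
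\end{quote}

\begin{lem}\label{crit}
Every critical vector is equivalent to a vector $s$ whose support $S$ is an affine subspace of dimension $d\in\{1,2,3\}$, on which no variable $x_j$ is constant, and which is of the corresponding type:
$$\begin{array}{ll}
\mbox{type 1:}& s=\delta_{\mathbf 0}+t\delta_{\mathbf 1},\mbox{ where }|t|=1,\ t^4\ne1;\\
\mbox{type 2:}& s=i^{\,q+y_1y_2}\mbox{ on }S;\\
\mbox{type 3:}& s=i^{\,q+2y_1y_2y_3}\mbox{ on }S.
\end{array}$$
Here $q$ is $\Z_4$-quadratic.
\end{lem}
\begin{pf}
Apply a tame kernel at each position. Then every pair $(j,I)$ is tame. Let $S$ be the support of the resulting vector $s$. Each $S_j^a=\{\mathbf x\in S:x_j=a\}$ is a non-empty affine subspace, and the ratio of any two values of $s$ on it is a power of $i$.

If $|S|=2$, the two points differ in every position and their values have equal magnitude. Bit-flips and scaling give type 1, with $t^4\neq1$ because $s$ is not a stabilizer vector.

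Let $|S|\ge3$. Two points of $S$ lie in a common $S_j^a$ unless they are complementary, in which case any third point is complementary to neither. So after scaling, $s=i^g$ on $S$ for some $g:S\rightarrow\Z_4$. Equality of norms now gives $|S_j^a|=|S|/2$ for all $j$ and $a$, so $|S|=2^d$ with $d\ge2$.

We claim that $S$ is affine. If $d=2$, each variable is balanced on $S$, so the four points sum to zero and form a plane. If $d\ge3$, choose $x_l$ non-constant on $S_0^0$. It is balanced on the affine space $S_0^0$ and on $S$, hence also on $S_0^1$. The four sets $S_0^a\cap S_l^b$ are therefore affine of dimension $d-2$. Two of them with the same $a$, or the same $b$, are complementary hyperplanes of an affine space, and so are parallel. Hence all four are cosets of one subspace $W\ne\{\mathbf0\}$. Choose $x_r$ not identically zero on $W$. Then $S_r^0$ meets all four cosets, so $S=S_r^0+W$ is affine.

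Choose $d$ of the variables $x_j$ as coordinates $y_1,\ldots,y_d$ on $S$. The restriction of $g$ to each hyperplane $y_j=0$ is $\Z_4$-quadratic, so $g=q+e\,y_1\cdots y_d$ with $q$ $\Z_4$-quadratic and $e\in\Z_4$. Restricting to $y_1=1$ shows that $e\,y_2\cdots y_d$ is $\Z_4$-quadratic, while $g$ itself is not. This is impossible for $d\ge4$, and it forces $e=2$ for $d=3$. For $d=2$, $e$ must be odd, and we may take $e=1$ by changing $q$.
\end{pf}

{\bf Remark:} The monomial $y_1\cdots y_d$ is the indicator of a point. It follows that types 2 and 3 keep their form, with a different $q$, in every system of affine coordinates on $S$.

\subsection{The Flat Spectra of a Critical Vector}

\begin{lem}\label{critflat}
Let $s$ be of type $d$, let $U\in\{I,H,N\}^n$, and let $R=\{j:U_j=I\}$.
\begin{enumerate}
\item If $d=1$, then $Us$ is flat iff $|R|=1$.
\item If $d=2$ and $Us$ is flat, then $|R|=2$.
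\item If $d=3$ and $Us$ is flat, then either $|R|=2$, or $|R|=3$ and the variables in $R$ are affine coordinates on $S$. For each $R$ of size two, at most $2^{n-3}$ transforms give flat spectra.
\end{enumerate}
\end{lem}
\begin{pf}
Put $h(\mathbf x)=s(\mathbf x)\prod_{j:U_j=N}i^{x_j}$, which is again of type $d$. Call a \emph{fibre} the subset of $S$ obtained by fixing the variables in $R$. Up to a common factor, the entries of $Us$ are the sums $\sum h(\mathbf x)(-1)^{\mathbf k\cdot\mathbf x}$ over the fibres, where $\mathbf k$ is supported outside $R$. So $Us$ is flat iff no fibre is empty and $h$ has a flat Walsh-Hadamard spectrum on each fibre. The first condition says that the variables in $R$ extend to a system of affine coordinates on $S$, and in particular that $|R|\le d$. On a fibre of two points, the second says that the ratio of the two values is $\pm i$. This proves the first statement.

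Let $d\in\{2,3\}$ and $R=\emptyset$. For $\Z_4$-quadratic $q$, each difference $q(\mathbf y\oplus\mathbf a)-q(\mathbf y)$ is a constant plus twice a linear function. Expanding $|\sum_{\mathbf y}i^{q(\mathbf y)}|^2$ therefore shows that it is divisible by $2^d$, so that the Gaussian integer $\sum_{\mathbf y}i^{q(\mathbf y)}$ is divisible by $(1+i)^d$. The extra monomial in $h$ alters one summand, by a unit times $(1+i)^{d-1}$. Hence $\sum_Sh$ is not divisible by $(1+i)^d$, and cannot have the squared magnitude $2^d$ that flatness requires.

Let $|R|=1$, and take its variable as $y_d$. Write the $\Z_4$-quadratic part of the exponent of $h$ as in (\ref{q}). If $d=2$, the ratios on the two fibres are $i^{a_1}$ and $\pm i^{a_1+1}$, which are not both imaginary. If $d=3$, the $2\times2$ matrices of the two fibres have determinants $a_1a_2+b_{12}$ and $a_1a_2+b_{12}+1$ mod 2, so one of them is singular. In neither case is $Us$ flat.

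Finally let $d=3$ and $|R|=2$, with no empty fibre. Choose a position at which the two points of some fibre differ. Interchanging $H$ and $N$ there multiplies the ratio on that fibre by $\pm i$. So at most half of the $2^{n-2}$ transforms give flat spectra.
\end{pf}

\subsection{Bounds for All Non-Stabilizer Vectors}
A \emph{box} is a transform set $T_0\times\cdots\times T_{n-1}$ in which each $T_j$ consists of two of the three kernels.

\begin{thm}\label{box}
A non-stabilizer vector has at most $\frac58\cdot2^n$ flat spectra w.r.t. any box, and at most $\frac12\cdot2^n$ if $n\le3$.
\end{thm}
\begin{pf}
If $s$ is not critical, choose a position with no tame pair, and apply $(*)$ and induction on $n$ to the two slices of the box at that position. If $s$ is critical, we may assume that it is of type 1, 2 or 3, since equivalence permutes the boxes. Suppose that $m$ of the sets $T_j$ contain $I$. By Lemma \ref{critflat}, the proportion of flat spectra is at most
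$$m2^{-m}\le\tfrac12,\qquad \tbinom m2 2^{-m}\le\tfrac38,\qquad\mbox{or}\qquad
\big(\tbinom m2+\tbinom m3\big)2^{-m}\le\tfrac58,$$
respectively. The last expression is at most $\frac12$ when $m\le3$.
\end{pf}

For the full transform set we need one more count. If $\phi$ is a vector in two variables, let $\phi^{[r]}(u,v_1,\ldots,v_r)$ equal $\phi(u,v_1)$ when $v_1=\cdots=v_r$, and zero otherwise. Let $z(\phi)$ be the number of flat spectra of $\phi$ with $I$ in the second position. By Lemma \ref{mono}, $z(\phi)\le2$.

\begin{lem}\label{rep}
$K(\phi^{[r]})=2^{r-1}\big(K(\phi)+(r-1)z(\phi)\big)$.
\end{lem}
\begin{pf}
Consider the kernels at the $r$ repeated positions. If two of them are $I$, the spectrum has a zero. Each of the $r2^{r-1}$ choices with exactly one $I$ has the same effect on flatness as applying $I$ to the second variable of $\phi$. A choice with no $I$ has the effect of $H$ or of $N$, according as it contains an even or an odd number of $N$'s, and each case occurs $2^{r-1}$ times.
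\end{pf}

Call a vector \emph{exceptional} if it is equivalent to a vector of type 1 in two or three variables. Such vectors have $4$ and $12$ flat spectra, respectively.

\begin{thm}\label{gap}
If $s$ is neither a stabilizer vector nor exceptional, then $K(s)\le\frac{32}{81}\cdot3^n$.
\end{thm}
\begin{pf}
Suppose first that $s$ is critical, and use Lemma \ref{critflat}. For type 1, $K(s)/3^n=n2^{n-1}/3^n$, which exceeds $32/81$ only for $n=2,3$. For type 2, $K(s)/3^n\le\binom n22^{n-2}/3^n\le80/243$. For type 3,
$$K(s)\le\Big(b+\binom n2\Big)2^{n-3},$$
where $b\le\binom n3$ counts the triples of variables that are coordinates on $S$. The sequence $\binom{n+1}32^{n-3}/3^n$ increases up to $n=7$ and decreases from $n=8$. Its values at $n=6$ and $n=9$ are $280/729$ and $7680/19683$, both less than $32/81$. This leaves $n=7,8$. Any five vectors of $\F^3$ include a dependent triple, so $b\le\frac9{10}\binom n3$ by averaging. This gives $K(s)\le832<32\cdot3^3$ for $n=7$, and $K(s)\le2496<32\cdot3^4$ for $n=8$.

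For non-critical $s$ we use induction on $n$. If $n=1$ then $K(s)=0$ by $(*)$. Let $m=n-1\geq1$, let position $0$ have no tame pair, and suppose that $K(s)>\frac{32}{81}3^n$. Some slice at position $0$ contains more than $\frac{32}{81}3^m$ flat spectra. By $(*)$ and induction, one of its halves is exceptional, so $m\in\{2,3\}$. After passing to an equivalent vector, we may assume that this is the $(0,I)$-slice, and that its halves at $x_0=0$ and $x_0=1$ are $A=\delta_{\mathbf0}+t\delta_{\mathbf1}$ and $B$, where $|t|=1$, $t^4\ne1$ and $\|B\|=\|A\|$.

The slice contains $4$ flat spectra if $m=2$, and at least $11$ if $m=3$. Hence $B$ is flat w.r.t. all but at most one of the transforms having exactly one factor $I$. At some position, then, both restrictions of $B$ are flat w.r.t. all of $\{H,N\}^{m-1}$, and Lemma \ref{mono} shows that $B$ has exactly two non-zero entries. Moreover, for every position $B$ has a flat spectrum with $I$ there. Therefore
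$$B=\beta\,\delta_{\mathbf a}+\beta'\delta_{\mathbf a\oplus\mathbf1},\qquad|\beta|=|\beta'|=1.$$
By induction, a non-stabilizer vector in one variable has $K\le1$, and one in two variables has $K\le3$ unless it is exceptional.

\emph{Case 1: $\mathbf a\in\{\mathbf0,\mathbf1\}$.} Here $s=\phi^{[m]}$ for a non-stabilizer vector $\phi$. If $m=3$, Lemma \ref{rep} gives $K(s)\le4(4+4)=32$, a contradiction. If $m=2$, then $K(s)=2(K(\phi)+z(\phi))$ exceeds $10$ only when $K(\phi)=4$ and $z(\phi)=2$. Then $\phi$ is a multiple of $(C\otimes C')(\delta_{00}+t'\delta_{11})$, a local Clifford transform of a vector of type 1. By Lemma \ref{critflat}, $z(\phi)=2$ forces $C'$ to be diagonal or anti-diagonal. So $s$ is a multiple of $(C\otimes C'\otimes C'')(\delta_{000}+t'\delta_{111})$, with $C''=I$ or $\sigma_x$, respectively. Thus $s$ is exceptional, contrary to hypothesis.

\emph{Case 2: $\mathbf a\notin\{\mathbf0,\mathbf1\}$.} As $m\le3$, we may assume that $\mathbf a=(1,0,\ldots,0)$. Up to scaling, $A+B$ is a $(0,H)$-half of $s$ and $A+iB$ is a $(0,N)$-half. For $u\in\{1,i\}$ we have $A+uB=\phi_u^{[m-1]}$, where $\phi_u$, written as a matrix, is
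$$\phi_u=\begin{pmatrix}1&u\beta'\\u\beta&t\end{pmatrix}.$$
Since $t^4\ne1$, neither $\phi_u$ is a stabilizer vector. We claim that $K(\phi_1)+K(\phi_i)\le6$. This is clear if neither is exceptional. If $\phi_u$ is exceptional, it is a multiple of a unitary matrix, so $t=-u^2\beta\beta'$. The other matrix then has determinant zero. It is therefore a tensor product of two vectors in one variable, not both stabilizer vectors, and has at most $2\cdot1$ flat spectra. This proves the claim. Summing over the three slices and using Lemma \ref{rep},
$$K(s)\le m2^{m-1}+2^{m-2}\big(6+4(m-2)\big).$$
This is $10$ for $m=2$ and $32$ for $m=3$, again a contradiction.
\end{pf}

{\bf Remark:} The constant $32/81=0.395\ldots$ is attained by type 1 with $n=4$. What matters below is that it is less than $\kappa$.

\section{Extremal Bent Properties of Boolean Functions}\label{extremal}

\subsection{Bent Properties with respect to $\{H,N\}^n$}
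For a graph $G$ on $n$ vertices, let $h(G)$ be the number of $\mathbf v\in\F^n$ such that $\Gamma+\diag(\mathbf v)$ is non-singular. We estimate it by the elimination that underlies the recursions for interlace polynomials \cite{AH}.

\begin{lem}\label{path}
For $n\geq1$, $h(G)\le J_n$, with equality iff $G$ is a path.
\end{lem}
\begin{pf}
We have $J_0=J_1=1$ and $J_n=J_{n-1}+2J_{n-2}$, and $h(G)=1$ for $n\le1$. Let $n\ge2$ and use induction. If a vertex $j$ is isolated, then $h(G)=h(G-j)\le J_{n-1}<J_n$. So assume that no vertex is isolated. Let $j$ be any vertex and $l$ a neighbour of $j$.

If $v_j=1$, take the Schur complement of this diagonal entry. The result is the adjacency matrix of $G_j=(G*j)-j$, with a diagonal that takes each value once as the remaining entries of $\mathbf v$ vary. If $v_j=0$, the block $\left(\begin{smallmatrix}0&1\\1&v_l\end{smallmatrix}\right)$ on $\{j,l\}$ is non-singular for both values of $v_l$. For each value, its Schur complement is likewise the adjacency matrix of a fixed graph on $n-2$ vertices with a free diagonal. Hence
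$$h(G)\le h(G_j)+2J_{n-2}\le J_n.$$
If $G$ is a path and $j$ is an end vertex, all three smaller graphs are paths, and equality holds.

Conversely, equality implies that $G_j$ is a path for every $j$. As no vertex is isolated, $G$ is then connected. A vertex that is not adjacent to some other vertex $j$ has the same degree in $G$ as in $G_j$, so this degree is at most two. Suppose that some vertex $u$ has degree at least three. Then $u$ is adjacent to all other vertices, and $G-u$ is the complement of the path $G_u$. An end vertex of $G_u$ has a non-neighbour in $G$ and has degree $n-2$ in $G$, so $n=4$. But then, for $j$ the middle vertex of $G_u$, the graph $G_j$ is a triangle. Hence all degrees are at most two, and $G$ is a path or a cycle. For a cycle, $G_j$ is a cycle if $n\ge4$ and is disconnected if $n=3$. So $G$ is a path.
\end{pf}

\begin{thm}\label{HN}
Let $n\ge2$ and let $s\in\mathbb{C}^{2^n}$ have no zero entry. Then
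$$K_{HN}(s)\le\frac{2^{n+1}+(-1)^n}3.$$
Equality holds iff $s$ is a multiple of $(-1)^{p(\mathbf x)}\,i^{\sum_ja_jx_j}$, where $p$ is a line function and $a_j\in\Z_4$. In particular, the boolean functions attaining the bound are exactly the line functions.
\end{thm}
\begin{pf}
We have $J_n>\frac12\cdot2^n$ for $n=2,3$, and $J_n>\frac58\cdot2^n$ for $n\ge4$. By Theorem \ref{box}, the inequality is therefore strict for non-stabilizer vectors. A stabilizer vector with no zero entry is a multiple of $(-1)^pi^{\sum a_jx_j}$ with $p$ quadratic. The second factor does not change $K_{HN}$. Now apply Lemmas \ref{rank} and \ref{path}.
\end{pf}

\subsection{Bent Properties with respect to $\{I,H\}^n$}
The corresponding statement for $\{I,H\}^n$, which contains \cite[Conjecture 2]{RPP}, is elementary. We record it only for completeness.

\begin{lem}
For boolean $p$, $K_{IH}((-1)^p)\le2^{n-1}$, with equality iff $p+\sum_{j<l}x_jx_l$ is affine.
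\end{lem}
\begin{pf}
The transform with $H$ on a set $R$ gives a flat spectrum iff every restriction of $p$ obtained by fixing the variables outside $R$ is bent. So $|R|$ must be even, which gives the bound. If all pairs $R=\{j,l\}$ give flat spectra, the second derivative of $p$ in $x_j$ and $x_l$ is always $1$, and $p$ has the stated form. Conversely, the adjacency matrix of a complete graph of even order is non-singular mod 2.
\end{pf}

\subsection{Bent Properties with respect to $\{I,H,N\}^n$}
Let $V=\F^2$, with the form $\langle(a,b),(a',b')\rangle=ab'+a'b$, which equals $1$ iff its arguments are distinct and non-zero. Extend the form to $V^n$ by summing over positions. A graph $G$ defines the self-dual code
$$L=\big\{\big((x_j,(\Gamma\mathbf x)_j)\big)_{j}\ :\ \mathbf x\in\F^n\big\}\subseteq V^n.$$
Identify the kernels $I,H,N$ with the elements $(0,1),(1,0),(1,1)$ of $V$, and put
$$L_U=\{w\in L:w_j\in\{0,U_j\}\mbox{ for all }j\},\qquad\nu(U)=\dim L_U.$$
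The condition at position $j$ reads $x_j=0$, $(\Gamma\mathbf x)_j=0$ or $(\Gamma\mathbf x)_j=x_j$, respectively. So $\nu(U)$ is the nullity of $\Gamma_U$, and the flat spectra are those with $\nu(U)=0$. The weight $\wt(w)$ is the number of non-zero positions of $w$. The \emph{support} of $L_U$ is the set of positions at which some word of $L_U$ is non-zero.

The next lemma is known; see \cite[Lemma 2]{BBCP} for the statement on nullities.

\begin{lem}\label{line}
Fix $U$ outside position $j$. For some $k$, the three choices of $U_j$ give nullities $k,k,k+1$, and $j$ is in the support of $L_U$ only for the last of these.
\end{lem}
\begin{pf}
Let $C$ be the $(n-1)$-dimensional space of words with $w_j=0$ and $w_l\in\{0,U_l\}$ for $l\ne j$. Its dual $C^\perp$ is obtained by dropping the condition $w_j=0$. As $L=L^\perp$,
$$\dim(L\cap C^\perp)=2n-\dim(L+C)=\dim(L\cap C)+1.$$
So the words of $L\cap C^\perp$ take exactly one non-zero value at $j$. If $U_j$ is this value then $L_U=L\cap C^\perp$, and otherwise $L_U=L\cap C$.
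\end{pf}

From now on $U$ is uniformly random in $\{I,H,N\}^n$, and $x_+=\max(x,0)$. Let $\omega(U)$ be the largest weight in $L_U$, and put
$$\xi(U)=\Big(\frac{2\omega(U)}n-1\Big)_+.$$

\begin{lem}\label{heavy}
For every graph, $\E\,\xi\le\sqrt{2\ln2\,(1+\E\,\nu)/n}$.
\end{lem}
\begin{pf}
Let $\theta>0$ and $u=e^\theta$. Choose $U'$ uniformly, and generate $U$ from $U'$ independently at each position: keep $U'_j$ with probability $1/u$, and replace it by each of the other two kernels with probability $(u-1)/(2u)$. Then $U$ is also uniform.

For $w\in L$, let $\tau(w)$ be the Hamming weight of the binary vector $(\langle w_j,U'_j\rangle)_j$. Then
$$\Pr(w\in L_U\mid U')=\Big(\frac1u\Big)^{\wt(w)-\tau(w)}\Big(\frac{u-1}{2u}\Big)^{\tau(w)}
=u^{-\wt(w)}\Big(\frac{u-1}2\Big)^{\tau(w)}.$$
The map $w\mapsto(\langle w_j,U'_j\rangle)_j$ is linear on $L$ with kernel $L_{U'}$, so it takes each value at most $2^{\nu(U')}$ times. Therefore
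$$\E\big(u^{\omega(U)}\mid U'\big)\le\sum_{w\in L}\Big(\frac{u-1}2\Big)^{\tau(w)}
\le2^{\nu(U')}\Big(\frac{u+1}2\Big)^n\le2^{\nu(U')}e^{n\theta/2+n\theta^2/8},$$
where the last step uses $\cosh(\theta/2)\le e^{\theta^2/8}$. Since $e^{\theta n\xi/2}\le1+e^{\theta(\omega-n/2)}$, it follows that
$$\E\big(e^{\theta n\xi(U)/2}\mid U'\big)\le2^{1+\nu(U')}e^{n\theta^2/8}.$$
Apply Jensen's inequality for fixed $U'$, take logarithms, and then average over $U'$. This gives
$$\frac{\theta n}2\,\E\,\xi\le(1+\E\,\nu)\ln2+\frac{n\theta^2}8.$$
Now take $\theta^2=8\ln2\,(1+\E\,\nu)/n$.
\end{pf}

Let $P_k=\Pr(\nu(U)=k)$, so that $P_0$ is the proportion of flat spectra. Let $\pi_k=\kappa\prod_{j=1}^k(2^j-1)^{-1}$. By (\ref{kappa}) the $\pi_k$ sum to $1$; they form the limiting nullity distribution of a random symmetric binary matrix. We compare the two distributions.

\begin{lem}\label{flow}
For every graph, $\displaystyle\Delta:=\sum_{k\ge0}\Big(\frac{P_0}\kappa\,\pi_k-P_k\Big)_+\le\frac92\,\E\,\xi$.
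\end{lem}
\begin{pf}
Let $n\sigma(U)$ be the size of the support of $L_U$. Put $a_k=\E(\sigma\,1_{\nu=k})$ and $e_k=\E(\xi\,1_{\nu=k})$. By Lemma \ref{line}, the pairs $(U,j)$ with $\nu(U)=k$ and $j$ outside the support are twice as many as the pairs with $\nu(U)=k+1$ and $j$ inside the support. Thus
\begin{equation}\label{balance}
P_k-a_k=2a_{k+1}.
\end{equation}
If $\nu(U)=k$, each position of the support is non-zero in exactly half of the words of $L_U$. Summing the weights of these words gives $n\sigma2^{k-1}\le(2^k-1)\omega$, and so $\sigma\le1-2^{-k}+\xi$. Hence $a_k\le(1-2^{-k})P_k+e_k$. Using this on both sides of (\ref{balance}),
$$2^{-k}P_k-e_k\le2^{-k}(2^{k+1}-1)P_{k+1}+2e_{k+1},$$
and therefore
$$P_{k+1}\ge\frac{P_k}{2^{k+1}-1}-e_k-2e_{k+1}.$$
Let $d_k$ be the $k$th term of the convergent sum $\Delta$. Then $d_0=0$, and for all $k\ge0$,
$$d_{k+1}\le\frac{d_k}{2^{k+1}-1}+e_k+2e_{k+1}\le\frac{d_k}3+e_k+2e_{k+1}.$$
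Summing over $k$ gives $\Delta\le\Delta/3+3\,\E\,\xi$.
\end{pf}

\begin{lem}\label{upper}
For every graph on $n$ vertices, $P_0\le\kappa+O(n^{-1/2})$.
\end{lem}
\begin{pf}
We may assume that $P_0\ge\kappa$. Since both distributions sum to $1$, Lemmas \ref{heavy} and \ref{flow} give
\begin{equation}\label{main}
\frac{P_0}\kappa-1\le\Delta=O\Big(\sqrt{(1+\E\,\nu)/n}\Big).
\end{equation}
It remains to show that $\E\,\nu=O(1)$. As $P_0\ge\kappa$, we have
$$\sum_k(P_k-\pi_k)_+=\sum_k(\pi_k-P_k)_+\le\Delta.$$
Put $\mu=\sum_kk\pi_k<\infty$, $\lambda=\lceil\sqrt n\rceil$ and $\rho=\Pr(\nu>\lambda)$. Then
$$\E\min(\nu,\lambda)\le\mu+\lambda\Delta,\qquad\rho\le\mu/\lambda+\Delta.$$
Let $g=(\nu-\lambda)_+$. On each triple in Lemma \ref{line}, either $g$ is constant, or it has variance $2/9$ and at least one member of the triple has $\nu>\lambda$. The Efron-Stein inequality \cite[Theorem 3.1]{BLM} bounds the variance of a function of independent variables by the sum of its expected variances in the separate variables. It gives $\mathrm{Var}\,g\le n\rho$. By Cauchy-Schwarz, $(\E g)^2\le\rho\,\E g^2$, so
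$$(1-\rho)(\E g)^2\le\rho\,\mathrm{Var}\,g\le n\rho^2.$$
Since $1-\rho\ge P_0\ge\kappa$, we get $\E g\le\rho\sqrt{n/\kappa}$. Altogether, using (\ref{main}),
$$\E\,\nu=\E\min(\nu,\lambda)+\E g=O(1+\sqrt n\,\Delta)=O\big(\sqrt{1+\E\,\nu}\big).$$
Hence $\E\,\nu=O(1)$.
\end{pf}

\begin{thm}\label{IHN}
Let $M_n$ be the maximum of $K(s)$ over all non-zero $s\in\mathbb{C}^{2^n}$. Then
$$\kappa\,3^n<M_n\le\big(\kappa+O(n^{-1/2})\big)3^n.$$
For every $n$, the maximum is attained by a quadratic boolean function, and only stabilizer vectors attain it. In particular, no boolean function of degree greater than two attains it.
\end{thm}
\begin{pf}
The lower bound is the random-graph count (compare \cite{Good}). Choose a graph and a transform $U$ independently and uniformly. Given the positions of $I$ in $U$, the matrix $\Gamma_U$ is a uniformly random symmetric matrix, of order $r$ say. By \cite{Mac}, it is non-singular with probability $\prod_{j=1}^{\lceil r/2\rceil}(1-2^{1-2j})>\kappa$. So the average of $K$ over all graphs exceeds $\kappa3^n$.

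As $32/81<\kappa$, Theorem \ref{gap} shows that a maximising vector is a stabilizer vector or is exceptional. The exceptional vectors have $4$ and $12$ flat spectra, whereas by Lemma \ref{rank} the complete graphs on two and three vertices have $6$ and $16$. So a maximising $s$ is a stabilizer vector. A flat spectrum $Us$ is a stabilizer vector with no zero entry, and powers of $\diag(1,i)$ remove the linear terms of its exponent. Thus $s$ is equivalent to $(-1)^p$ for a quadratic $p$, and Lemma \ref{upper} gives the upper bound.
\end{pf}

\section{The Largest LC-Orbit}\label{LC}
The group $\mathrm{GL}(2,2)^n$ acts on $V^n$ position by position, and preserves the form. Two graphs are in the same LC-orbit iff their codes are in the same orbit of this group \cite{Bou88,VDD}. Let $\mathrm{Aut}(L)$ be the subgroup fixing the code $L$ of $G$, and write $K(G)$ for the number of flat spectra of the quadratic function of $G$. We include a short proof of Bouchet's counting formula.

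\begin{lem}[\cite{Bou93}]\label{bouchet}
The LC-orbit of $G$ has $K(G)/|\mathrm{Aut}(L)|$ members.
\end{lem}
\begin{pf}
It suffices to show that $gL$ is the code of a graph for exactly $K(G)$ group elements $g$. Put $U_j=g_j^{-1}(0,1)$. The self-dual code $gL$ has the form $\{(\mathbf x,M\mathbf x)\}$ iff $\nu(U)=0$, and $M$ is then symmetric. For fixed $U$ there are two choices of each $g_j$. They differ by $(a,b)\mapsto(a,a+b)$, which changes only the entry $M_{jj}$. So exactly one choice of $g$ makes the diagonal zero.
\end{pf}

\begin{thm}\label{orbit}
The largest LC-orbit of a graph on $n$ labelled vertices has $(\kappa+O(n^{-1/2}))3^n$ members. Almost all graphs have an LC-orbit with $(\kappa+o(1))3^n$ members.
\end{thm}
\begin{pf}
Let $Y$ be the size of the LC-orbit of a uniformly random graph, divided by $3^n$. By Lemmas \ref{upper} and \ref{bouchet}, there is a constant $C$ such that always $Y\le\kappa+Cn^{-1/2}$. By Lemma \ref{rigid} in the Appendix, $Y=K(G)/3^n$ except with exponentially small probability. The average of $K(G)/3^n$ exceeds $\kappa$, so $\E Y\ge\kappa-e^{-\Omega(n)}$. This proves the first statement. Markov's inequality, applied to $\kappa+Cn^{-1/2}-Y$, gives $\Pr(Y<\kappa-n^{-1/4})=O(n^{-1/4})$, which proves the second.
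\end{pf}

\section{Conclusion}
The non-existence theorems of \cite{RP}, and its bound of $3^n$ on an LC-orbit, have been replaced by sharp estimates. For $\{H,N\}^n$ the maximum number of flat spectra and all the extremal functions are now known exactly. For $\{I,H,N\}^n$ the problem reduces to graphs for every $n$, and random graphs are asymptotically optimal, both for the number of flat spectra and for the size of the LC-orbit. We have not determined $M_n$ exactly. In particular, we have not decided whether the maximising graphs come from quantum codes of highest distance, as the computations in \cite{RPP} suggest. A first step would be to answer the following:
\begin{center}
\emph{Does $M_n/3^n$ converge to $\kappa$ exponentially fast?}
\end{center}

\section{Appendix - Local Symmetries of a Random Graph}

\begin{lem}\label{rigid}
For a uniformly random graph on $n$ vertices, $\mathrm{Aut}(L)$ is trivial with probability $1-e^{-\Omega(n)}$.
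\end{lem}
\begin{pf}
Write a group element as $(\mathbf x,\mathbf y)\mapsto(A\mathbf x+B\mathbf y,\,C\mathbf x+D\mathbf y)$, with $A,B,C,D$ diagonal. If it fixes $L$, then $\Gamma A+\Gamma B\Gamma=C+D\Gamma$. If $B=0$, invertibility makes $A$ and $D$ identity matrices, and then $C=0$. So for a non-trivial element the set $W=\{j:B_{jj}=1\}$ is non-empty. The off-diagonal entries of the equation show that any two distinct non-adjacent vertices have an even number of common neighbours in $W$. Call a non-empty set with this property \emph{bad}.

Except with probability $O(n^3(7/8)^n)$, for any three vertices $l_1,l_2,l_3$ there are three further vertices $j_1,j_2,j_3$ such that $j_a$ is adjacent to $l_b$ iff $a=b$. Fix a non-empty $W$, put $r=\min(3,|W|)$, and let $l_1,\ldots,l_r$ be its first $r$ elements. Fix further vertices $j_1,\ldots,j_r$, and condition on a graph induced on these $2r$ vertices that has the adjacency pattern just described.

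For each of the other $n-2r$ vertices $v$, the parity of the number of common neighbours of $j_a$ and $v$ in $W$ is $\Gamma_{l_av}$ plus a sum that involves no entry in the rows or columns $l_1,\ldots,l_r$. So these parities and the entries $\Gamma_{j_av}$ are jointly independent and uniform. Each pair $(j_a,v)$ is thus non-adjacent with odd parity with probability $1/4$, independently of the others. The conditional probability that $W$ is bad is therefore at most $(3/4)^{r(n-2r)}$. Summing over $W$ and $j_1,\ldots,j_r$, a bad set exists with probability at most
$$O\big(n^3(7/8)^n\big)+O\big(n^4(3/4)^n\big)+O\big(n^32^n(3/4)^{3n}\big)=e^{-\Omega(n)}.$$
\end{pf}

\end{document}
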